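\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[A short proof of the sharp ellipticity criterion]{A short proof of the sharp ellipticity criterion for random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ballisticity, ellipticity, random walk in random environment, regeneration times}

\begin{abstract}
We give a short proof of the tail estimate of Bouchet, Ram\'irez and Sabot for the regeneration times of random walks in elliptic i.i.d.\ environments, in every dimension $d\ge2$. Flows and the max-flow min-cut theorem are replaced by straight rays and the maximum principle. The atypical quenched exit estimate is replaced by a moment bound at a single scale.
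\end{abstract}

\maketitle

\section{Introduction}

Bouchet, Ram\'irez and Sabot \cite{BRS}, improving on Campos and Ram\'irez \cite{CR}, bounded the tail of the regeneration times of a random walk in random environment in terms of negative moments of the transition probabilities at one site. The purpose of this note is to prove their theorem by a simpler argument.

Let $d\ge2$ and $U:=\{\pm e_1,\dots,\pm e_d\}$. An environment $\omega$ assigns a probability vector $(\omega(x,e))_{e\in U}$ to each $x\in\Z^d$. These vectors are i.i.d.\ under a measure $\PP$, with expectation $\EE$. Under the quenched law $P_{x,\omega}$, the walk $(X_n)$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The annealed law is $P_x:=\int P_{x,\omega}\,d\PP$, with expectation $E_x$.

We write $|x|$ for the supremum norm, and
\[
B_n:=\{x\in\Z^d:|x|\le n\},\qquad S_n:=\{x\in\Z^d:|x|=n\}
\]
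for the cube and the sphere of radius $n$. For $V\subset\Z^d$, let
\[
H_V:=\min\{n\ge0:X_n\in V\},\qquad T_V:=\min\{n\ge0:X_n\notin V\},
\]
with $\min\varnothing=\infty$. We put $H_x:=H_{\{x\}}$ and $\tilde H_0:=\min\{n\ge1:X_n=0\}$.

\subsection{The polynomial condition and the ellipticity condition}

The theorem has two hypotheses. The first is a quantitative form of directional transience. It is due to Berger, Drewitz and Ram\'irez \cite{BDR}, and was carried over to elliptic environments in \cite{CR}. Given $l\in\mathbb S^{d-1}$, let $B_{l,L,\tilde L}$ consist of the lattice points in the image of $(-L,L)\times(-\tilde L,\tilde L)^{d-1}$ under a rotation taking $e_1$ to $l$.

\begin{de}
Condition $(P)_M|l$ holds if, for some $L\ge c_0$ and $\tilde L\le70L^3$,
\[
P_0\bigl(X_{T_{B_{l,L,\tilde L}}}\cdot l<L\bigr)\le L^{-M}.
\]
Here $c_0$ is the explicit constant of \cite[(1.1)]{BRS}. Its value matters only for Theorem~\ref{renewal} below.
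\end{de}

The second hypothesis limits the strength of small traps.

\begin{de}
Let $\beta>0$. Condition $(E')_\beta$ holds if there are positive numbers $(\alpha(e))_{e\in U}$ such that
\begin{equation}\label{kappa}
\kappa:=2\sum_{e\in U}\alpha(e)-\max_{e\in U}\bigl(\alpha(e)+\alpha(-e)\bigr)>\beta
\end{equation}
and
\begin{equation}\label{eta}
\eta:=\EE\Bigl(\prod_{e\in U}\omega(0,e)^{-\alpha(e)}\Bigr)<\infty.
\end{equation}
\end{de}

In particular, all transition probabilities are then almost surely positive.

\subsection{Tail estimate and ballisticity}

Under these two conditions, with $M\ge15d+5$, the walk has an asymptotic direction $\hat v=\lim X_n/\|X_n\|_2$. Let $\tau_1$ be the first regeneration time in direction $\hat v$ (see Section~\ref{sec-regen}). We prove the following result, which is Theorem~1 of \cite{BRS}.

\begin{theo}\label{main}
Let $d\ge2$, $l\in\mathbb S^{d-1}$, $\beta>0$ and $M\ge15d+5$. If $(P)_M|l$ and $(E')_\beta$ hold, then
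\[
\limsup_{u\to\infty}\frac{\log P_0(\tau_1>u)}{\log u}\le-\kappa<-\beta.
\]
\end{theo}

Thus $E_0(\tau_1^p)<\infty$ for all $0<p<\kappa$. A finite first moment of $\tau_1$ is known to give a law of large numbers with non-zero velocity \cite{SZ,Z02}. A finite second moment gives the annealed invariance principle \cite{Sz00}, and a finite moment of some order $p>176d$ gives the quenched one \cite{RAS}. Theorems 2 and 3 of \cite{BRS} therefore follow as they do there.

\begin{theo}
Let $d\ge2$ and assume $(P)_M|l$ for some $M\ge15d+5$.
\begin{enumerate}
\item[(a)] Under $(E')_1$, $X_n/n$ converges $P_0$-a.s.\ to a deterministic $v$ with $v\cdot l>0$.
\item[(b)] Under $(E')_2$, the process $n^{-1/2}(X_{\lfloor nt\rfloor}-\lfloor nt\rfloor v)$, $t\ge0$, converges in $P_0$-law to a non-degenerate Brownian motion.
\item[(c)] Under $(E')_{176d}$, this convergence holds in $P_{0,\omega}$-law for $\PP$-almost every $\omega$.
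\end{enumerate}
\end{theo}

The proof of Theorem~\ref{main} in \cite{BRS} has two main parts. One builds flows with prescribed capacities by the max-flow min-cut theorem, joins them, and decomposes them into paths leading to a prescribed point. The other continues from that point with the atypical quenched exit estimate \cite[Proposition 4.1]{CR}, which is itself proved by renormalization. We need neither. Our only input from the theory is Theorem~\ref{renewal}, the standard description of the regeneration structure under $(P)_M$, on which \cite{BRS} also relies. That theorem controls only the spatial size of the regeneration blocks, and it applies equally to walks with zero speed.

\begin{rem}
Several ideas below come from earlier work. The reduction to an escape probability, and the use of parallel columns of boxes, go back to Sznitman \cite{Sz01}. Treating hitting probabilities as passage costs is the point of view of Zerner \cite{Z98}. The exponent $\kappa$ was identified for Dirichlet environments by Tournier \cite{T}. Leaving an edge by $4d-2$ paths is an idea of \cite{CR}, and the weighted geometric mean of their probabilities is used in \cite{BRS}. Our rays appear in the proof of \cite[Lemma 1]{BRS}, where they serve to check a cut condition. What we add is the use of an easily crossed sphere, which lets the rays end anywhere, and Lemma~\ref{step}, which reduces the column argument to one application of H\"older's inequality.
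\end{rem}

\begin{rem}
More general ellipticity criteria were obtained by Fribergh and Kious \cite{FK} and by Ram\'irez and Ribeiro \cite{RR}, through a finer study of local traps. Their results are not used here.
\end{rem}

\section{Tools for the proof}

From now on the hypotheses of Theorem~\ref{main} are in force. We fix weights $\alpha(e)$ satisfying \eqref{kappa} and \eqref{eta}, and set $\alpha_0:=\min_e\alpha(e)$. The positive constants $c$ and $C$ may change from line to line, but never depend on the scales $m$, $n$, $u$.

\subsection{Regeneration times}\label{sec-regen}

Fix $a>2\sqrt d$ and set $\sigma'_0:=0$. For $k\ge1$, let $\sigma_k$ be the first time $n$ at which
\[
X_n\cdot\hat v\ge a+\max_{i\le\sigma'_{k-1}}X_i\cdot\hat v,
\]
and let $\sigma'_k$ be the first later time at which $X_n\cdot\hat v<X_{\sigma_k}\cdot\hat v$. Then $\tau_1:=\sigma_k$ for the first $k$ with $\sigma_k<\infty=\sigma'_k$. Repeating the construction on the path after $\tau_1$ gives $\tau_2$, and so on. With $\tau_0:=0$, the $k$th regeneration radius is
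\[
X^{*(k)}:=\max_{\tau_{k-1}\le n\le\tau_k}|X_n-X_{\tau_{k-1}}|.
\]

\begin{theo}[\cite{SZ,Sz02,CR}]\label{renewal}
Suppose that $\EE(\omega(0,e)^{-s})<\infty$ for some $s>0$ and all $e\in U$, and that $(P)_M|l$ holds with $M\ge15d+5$. Then there is a deterministic asymptotic direction $\hat v$, it satisfies $\hat v\cdot l>0$, and all the $\tau_k$ are $P_0$-a.s.\ finite. Moreover:
\begin{enumerate}
\item[(a)] Under $P_0$, the paths $(X_{(\tau_{k-1}+n)\wedge\tau_k}-X_{\tau_{k-1}})_{n\ge0}$, $k\ge1$, are independent, and those with $k\ge2$ have the same law.
\item[(b)] For each $\gamma\in(0,1)$ there are $c,C>0$ such that
\begin{equation}\label{radius}
P_0\bigl(X^{*(k)}\ge t\bigr)\le Ce^{-ct^\gamma}\qquad\text{for all }k\ge1,\ t\ge0.
\end{equation}
\end{enumerate}
\end{theo}

Indeed, $(P)_M|l$ is equivalent to Sznitman's condition $(T')|l$ by \cite[Theorem 1.1]{CR}, with $c_0$ amended as in \cite[Remark 1]{BRS}. The existence of $\hat v$ and part (b) are Sznitman's characterization of $(T')$ \cite{Sz02}, and part (a) is from \cite{SZ}; see \cite[Section 2.1]{CR} for both in the elliptic setting. The theorem applies here with $s=\alpha_0$.

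After time $\tau_1$, the walk started at $0$ remains in the half-space $\{y:y\cdot\hat v\ge a\}$. By translation invariance, it follows that
\begin{equation}\label{back}
P_x(H_0<\infty)=P_0(H_{-x}<\infty)\le P_0\bigl(X^{*(1)}\ge|x|\bigr)\qquad\text{if }x\cdot\hat v>0.
\end{equation}
We also set $\mu:=E_0(X_{\tau_2}-X_{\tau_1})$ and fix an integer $A\ge E_0(X^{*(2)})+1$. Then $|\mu|\le A-1$ and $\mu\cdot\hat v\ge a>0$.

\subsection{Crossing cubes and spheres}

If $\mathcal E$ is a finite set of directed edges $(x,e)$, then
\begin{equation}\label{edges}
\EE\Bigl(\prod_{(x,e)\in\mathcal E}\omega(x,e)^{-\alpha(e)}\Bigr)\le\eta^{\#\mathcal E},
\end{equation}
because the sites are independent and each site involved contributes at most $\eta\ge1$. For a finite set $V\subset\Z^d$, define
\[
\chi(V):=\min_{x,y\in V}P_{x,\omega}(H_y<T_V).
\]
This quantity depends only on the environment in $V$.

\begin{lemma}\label{cross}
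There is a constant $C$ such that, for all $n\ge1$, all $s\in[0,\alpha_0]$ and every translate $V$ of $B_n$ or $S_n$,
\[
\EE\bigl(\chi(V)^{-s}\bigr)\le e^{Csn}.
\]
\end{lemma}

\begin{proof}
We may take $V=B_n$ or $V=S_n$. From any $x\in V$ one reaches $(n,\dots,n)$ within $V$ in at most $2dn$ steps, by raising the coordinates to $n$ one after the other. On the sphere, keep a coordinate with $|x_i|=n$ for last; the path then stays in $S_n$ because $d\ge2$.

Any two points of $V$ are therefore joined in $V$ by a self-avoiding path of at most $4dn$ steps. Force the walk along this path, apply \eqref{edges}, and sum over pairs of points. This gives $\EE(\chi(V)^{-\alpha_0})\le(2n+1)^{2d}\eta^{4dn}$, which is the claim for $s=\alpha_0$. Jensen's inequality extends it to smaller $s$.
\end{proof}

\subsection{Hitting a point in the direction of the drift}

For an integer $m\ge1$, choose $z=z(m)\in\Z^d$ with $|z-m\mu|\le1$, and define
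\[
q(x):=P_{x,\omega}\bigl(H_{x+z}<T_{x+B_{Am}}\bigr).
\]
This quantity depends only on the environment in $x+B_{Am}$. The next lemma shows that the cost $-\log q$ of moving by $z$ is typically at most of order $m^{3/4}$, far less than the distance covered.

\begin{lemma}\label{step}
For all large $m$, we have $\EE\bigl(q(0)^{-1/m}\bigr)\le\exp(Cm^{-1/4})$.
\end{lemma}

\begin{proof}
Let $r:=\lfloor m^{3/4}\rfloor$ and $V:=z+B_r$, so that $V\subset B_{Am}$ for large $m$. By Theorem~\ref{renewal}, both $X_{\tau_m}$ and $\sum_{k\le m}X^{*(k)}$ are sums of $m$ independent terms with bounded second moments. Their means are $m\mu+O(1)$ and at most $(A-1)m+O(1)$, respectively. By Chebyshev's inequality,
\[
P_0(X_{\tau_m}\notin V)+P_0\Bigl(\sum_{k\le m}X^{*(k)}>Am\Bigr)\le\frac{Cm}{r^2}+\frac Cm\le Cm^{-1/2}.
\]
Outside these two events the walk reaches $V$ before leaving $B_{Am}$. Hence $p:=P_{0,\omega}(H_V<T_{B_{Am}})$ satisfies
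\[
\PP(p<1/2)\le2\,\EE(1-p)\le Cm^{-1/2}.
\]

The strong Markov property at $H_V$ gives $q(0)\ge p\,\chi(V)$. We use this when $p\ge1/2$, and the trivial bound $q(0)\ge\chi(B_{Am})$ otherwise. For $m$ so large that $2/m\le\alpha_0$, the Cauchy--Schwarz inequality and Lemma~\ref{cross} yield
\begin{align*}
\EE\bigl(q(0)^{-1/m}\bigr)
&\le2^{1/m}\,\EE\bigl(\chi(V)^{-1/m}\bigr)+\PP(p<1/2)^{1/2}\,\EE\bigl(\chi(B_{Am})^{-2/m}\bigr)^{1/2}\\
&\le2^{1/m}e^{Cr/m}+Cm^{-1/4}\le1+Cm^{-1/4}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

The idea is as follows. Since the first regeneration block is small in space, it can last long only if some site is hard to escape from. So we need a lower bound on the escape probability
\[
\pi:=P_{0,\omega}(\tilde H_0=\infty).
\]
We let the walk run along a straight ray to a sphere of radius $o(\log u)$, move within that sphere to its most favourable point, and escape from there. For a well-chosen sphere, the last two stages have probability at least $u^{-o(1)}$, except on a set of environments whose measure is smaller than any power of $1/u$. The rays alone produce the exponent $\kappa$.

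\begin{prop}\label{escape}
As $u\to\infty$, we have $\PP(\pi\le1/u)\le u^{-\kappa+o(1)}$.
\end{prop}

Let us first deduce Theorem~\ref{main}. Put $L:=\lfloor(\log u)^2\rfloor$ and $k:=\lfloor u/\#B_L\rfloor$. If $\tau_1>u$ and $X^{*(1)}\le L$, then some site of $B_L$ is visited more than $k$ times. For a given site this has $P_0$-probability at most $\EE((1-\pi)^k)$, by the strong Markov property and translation invariance. Therefore
\[
P_0(\tau_1>u)\le P_0\bigl(X^{*(1)}>L\bigr)+\#B_L\,\bigl(e^{-L}+\PP(\pi\le L/k)\bigr).
\]
By \eqref{radius} with $\gamma=3/4$, the first term decays faster than any power of $1/u$, and so does $e^{-L}$. Since $\#B_L=u^{o(1)}$ and $k/L=u^{1+o(1)}$, Proposition~\ref{escape} gives $P_0(\tau_1>u)\le u^{-\kappa+o(1)}$, as required.

We turn to Proposition~\ref{escape}. Define
\[
h(x):=P_{x,\omega}(H_0=\infty),\qquad \pi_n:=P_{0,\omega}(H_{S_n}<\tilde H_0),
\]
and note that $\pi_n$ is non-increasing in $n\ge1$. The strong Markov property gives three inequalities:
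\begin{equation}\label{three}
\pi\ge\pi_n\min_{S_n}h,\qquad
\min_{S_n}h\ge\chi(S_n)\max_{S_n}h,\qquad
\max_{S_n}h\ge\max_{B_n}h.
\end{equation}
The second holds because $0\notin S_n$. The third is the maximum principle: by ellipticity, a walk started in $B_n$ hits $S_n$ almost surely, and to avoid $0$ forever it must do so from that time on.

Let $m$ be a large integer and $R:=3Am^3$. Consider the events
\begin{align*}
F_1&:=\Bigl\{\max_{B_R}h<\tfrac12e^{-m^{3.8}}\Bigr\},\\
F_2&:=\bigl\{\chi(S_n)<e^{-m^{3.8}}\text{ for all }R<n\le2R\bigr\}.
\end{align*}
Outside $F_1\cup F_2$, we apply \eqref{three} with an $n\in(R,2R]$ for which $\chi(S_n)\ge e^{-m^{3.8}}$, and obtain
\begin{equation}\label{compare}
\pi\ge\tfrac12e^{-2m^{3.8}}\,\pi_{2R}.
\end{equation}
In the three subsections below we show that, for all large $m$ and all $n\ge1$,
\begin{equation}\label{goals}
\PP(F_1)\le e^{-m^{3.9}},\qquad\PP(F_2)\le e^{-m^{3.9}},\qquad\EE(\pi_n^{-\kappa})\le e^{Cn}.
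\end{equation}
Then \eqref{compare} and Markov's inequality give
\[
\PP(\pi\le1/u)\le2e^{-m^{3.9}}+u^{-\kappa}\bigl(2e^{2m^{3.8}}\bigr)^{\kappa}e^{Cm^3}.
\]
Take $m:=\lceil(\log u)^{0.26}\rceil$. Since $3.8\times0.26<1<3.9\times0.26$, we have $m^{3.8}=o(\log u)$ and $\log u=o(m^{3.9})$, and Proposition~\ref{escape} follows. It remains to prove \eqref{goals}.

\subsection{Bound for $\PP(F_1)$}

After relabelling the coordinate directions, we may assume that $\mu\cdot e_1>0$. With $z$ and $q$ as in Lemma~\ref{step}, consider $m^2$ parallel chains of points
\[
x_{j,k}:=3Am(e_1+je_2)+kz,\qquad1\le j\le m^2,\quad0\le k\le m^3.
\]
The starting points $x_{j,0}$ lie in $B_R$. For large $m$ we have $z\cdot e_1>0$, so none of the cubes $x_{j,k}+B_{Am}$ contains $0$. The strong Markov property then gives $h(x_{j,k})\ge q(x_{j,k})\,h(x_{j,k+1})$, whence
\begin{equation}\label{chain}
h(x_{j,0})\ge Q_j\,h(x_{j,m^3}),\qquad\text{where }Q_j:=\prod_{k=0}^{m^3-1}q(x_{j,k}).
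\end{equation}

We first deal with the endpoints. Uniformly in $j$, we have $x_{j,m^3}=m^4\mu+O(m^3)$. So for large $m$ these points satisfy $x\cdot\hat v>0$ and $|x|\ge cm^4$. Since $\PP(h(x)<1/2)\le2P_x(H_0<\infty)$, the bounds \eqref{back} and \eqref{radius}, with $\gamma=0.99$, give
\begin{equation}\label{ends}
\PP\Bigl(\min_jh(x_{j,m^3})<\tfrac12\Bigr)\le Cm^2\exp(-cm^{3.96}).
\end{equation}

Next we show that one of the $Q_j$ is large. Fix an integer $b$ with $b\,\mu\cdot e_1>2A$, so that $b\,z\cdot e_1>2Am$ for large $m$. Split the $m^5$ pairs $(j,k)$ with $k<m^3$ into $b$ classes, according to the value of $k$ modulo $b$. Within a class the cubes $x_{j,k}+B_{Am}$ are disjoint. Indeed, their centres differ by more than $2Am$ in the first coordinate if $k\ne k'$, and in the second if $k=k'$ and $j\ne j'$. The variables $q(x_{j,k})$ of one class are therefore i.i.d. H\"older's inequality over the $b$ classes, followed by Lemma~\ref{step}, gives
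\[
\EE\Bigl(\prod_jQ_j^{-1/(bm)}\Bigr)\le\Bigl(\EE\bigl(q(0)^{-1/m}\bigr)\Bigr)^{m^5/b}\le\exp(Cm^{4.75}).
\]
If all the $m^2$ variables $Q_j$ are smaller than $e^{-m^{3.8}}$, the product on the left exceeds $\exp(m^{4.8}/b)$. By Markov's inequality,
\begin{equation}\label{best}
\PP\Bigl(\max_jQ_j<e^{-m^{3.8}}\Bigr)\le\exp\bigl(Cm^{4.75}-m^{4.8}/b\bigr).
\end{equation}

By \eqref{chain}, $F_1$ is contained in the union of the events in \eqref{ends} and \eqref{best}. Hence $\PP(F_1)\le e^{-m^{3.9}}$ for large $m$.

\subsection{Bound for $\PP(F_2)$}

For large $m$ and $n\le2R$, Lemma~\ref{cross} and Markov's inequality give
\[
\PP\bigl(\chi(S_n)<e^{-m^{3.8}}\bigr)\le\exp\bigl(Cm^3-\alpha_0m^{3.8}\bigr)\le e^{-m}.
\]
The spheres are disjoint, so these events are independent. Thus $\PP(F_2)\le e^{-mR}\le e^{-m^4}$.

\subsection{Bound for $\EE(\pi_n^{-\kappa})$}

Fix $e\in U$. Consider the following $4d-2$ straight paths of $n$ steps, which we call rays: one from $0$ in each direction $f\ne e$, and one from $e$ in each direction $f\ne-e$. Every ray meets $S_n$, no ray steps onto $0$, and no two rays share a directed edge.

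For a ray $\rho$, let $f_\rho$ be its direction and $w_\rho$ the product of the transition probabilities along it. Put $W_e:=\max_\rho w_\rho\le1$. The walk can follow the best ray, after a first step to $e$ if necessary, so
\begin{equation}\label{ray}
\pi_n\ge\omega(0,e)\,W_e.
\end{equation}
Now $\sum_\rho\alpha(f_\rho)=2\sum_f\alpha(f)-\alpha(e)-\alpha(-e)\ge\kappa$. Together with \eqref{edges}, this gives
\[
\EE(W_e^{-\kappa})\le\EE\Bigl(\prod_\rho w_\rho^{-\alpha(f_\rho)}\Bigr)\le\eta^{4dn}.
\]
In every environment some $e$ has $\omega(0,e)\ge1/(2d)$. Therefore \eqref{ray} implies
\[
\EE(\pi_n^{-\kappa})\le(2d)^\kappa\sum_{e\in U}\EE(W_e^{-\kappa})\le(2d)^{\kappa+1}\eta^{4dn}.
\]
This is the last bound in \eqref{goals}, and the proof of Theorem~\ref{main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{BDR} N. Berger, A. Drewitz and A.F. Ram\'irez. Effective polynomial ballisticity conditions for random walk in random environment. \emph{Comm. Pure Appl. Math.} \textbf{67} (2014) 1947--1973.

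\bibitem{BRS} \'E. Bouchet, A.F. Ram\'irez and C. Sabot. Sharp ellipticity conditions for ballistic behavior of random walks in random environment. \emph{Bernoulli} \textbf{22} (2016) 969--994. arXiv:1310.6281.

\bibitem{CR} D. Campos and A.F. Ram\'irez. Ellipticity criteria for ballistic behavior of random walks in random environment. \emph{Probab. Theory Related Fields} \textbf{160} (2014) 189--251. arXiv:1212.4020.

\bibitem{FK} A. Fribergh and D. Kious. Local trapping for elliptic random walks in random environments in $\Z^d$. \emph{Probab. Theory Related Fields} \textbf{165} (2016) 795--834. arXiv:1404.2060.

\bibitem{RR} A.F. Ram\'irez and R. Ribeiro. Computable criteria for ballisticity of random walks in elliptic random environment. \emph{Electron. J. Probab.} \textbf{27} (2022), no.~139. arXiv:2107.00113.

\bibitem{RAS} F. Rassoul-Agha and T. Sepp\"al\"ainen. Almost sure functional central limit theorem for ballistic random walk in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45} (2009) 373--420.

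\bibitem{Sz00} A.-S. Sznitman. Slowdown estimates and central limit theorem for random walks in random environment. \emph{J. Eur. Math. Soc.} \textbf{2} (2000) 93--143.

\bibitem{Sz01} A.-S. Sznitman. On a class of transient random walks in random environment. \emph{Ann. Probab.} \textbf{29} (2001) 724--765.

\bibitem{Sz02} A.-S. Sznitman. An effective criterion for ballistic behavior of random walks in random environment. \emph{Probab. Theory Related Fields} \textbf{122} (2002) 509--544.

\bibitem{SZ} A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} \textbf{27} (1999) 1851--1869.

\bibitem{T} L. Tournier. Integrability of exit times and ballisticity for random walks in Dirichlet environment. \emph{Electron. J. Probab.} \textbf{14} (2009) 431--451.

\bibitem{Z98} M. Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. \emph{Ann. Probab.} \textbf{26} (1998) 1446--1476.

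\bibitem{Z02} M. Zerner. A non-ballistic law of large numbers for random walks in i.i.d.\ random environment. \emph{Electron. Commun. Probab.} \textbf{7} (2002) 191--197.

\end{thebibliography}

\end{document}
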